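\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\HH}{H}
\newcommand{\del}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ev}{{\rm even}}
\newcommand{\od}{{\rm odd}}
\newcommand{\pol}{{\rm pol}}
\newcommand{\dv}{{\rm div}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\xra}{\xrightarrow}

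\title[Minimal models and acyclic closures]{Minimal models and acyclic closures of arbitrary surjective local maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every surjective map of local rings of residual characteristic $p>0$, we relate the variables of the minimal model to those of the acyclic closure by an exact sequence built from two Frobenius-semilinear operations. For weakly-closed maps it reduces to the comparison theorem of DeBellevue and Pollitz. We show that the conclusion of their theorem characterizes weakly-closed maps, and that these maps need not be closed. As an application, a surjective local map of residual characteristic $p$ is complete intersection as soon as a suitable finite set of its deviations vanishes. Neither finite projective dimension nor any form of closedness is assumed.
\end{abstract}
\maketitle

\section*{Introduction}

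A surjective map $\vp\colon R\to S$ of commutative noetherian local rings, with residue field $k$, has two distinguished dg algebra resolutions. Both are obtained by adjoining as few variables as possible to kill homology, and both use exterior variables in odd degrees. In even degrees Tate's \emph{acyclic closure} $R\langle Y\rangle$ uses divided power variables~\cite{Tate}, while the \emph{minimal model} $R[X]$ uses polynomial variables~\cite{Av10}. There is a quasi-isomorphism $f\colon R[X]\to R\langle Y\rangle$, which is bijective when $k$ has characteristic zero.

Suppose $k$ has characteristic $p>0$. The map $\vp$ is \emph{closed} if $R\langle Y\rangle$ is a minimal complex, and \emph{weakly-closed} if the differential of $R\langle Y\rangle$ is decomposable. DeBellevue and Pollitz \cite[Corollary~3.3]{DP} showed that when $\vp$ is weakly-closed, $f$ is surjective and $X$ is obtained from $Y$ by adding one variable of degree $p^i|y|$ and one of degree $p^i|y|+1$ for each even $y\in Y$ and each $i\geqslant1$. This description fails for maps as simple as the presentations of most Koszul algebras, where $Y$ is the larger set; see Example~\ref{e:koszul}.

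Our main result compares the two resolutions with no hypothesis on $\vp$. For a graded $k$-space $V$, let $\Phi V$ be the Frobenius twist of the even part of $V$, with degrees multiplied by $p$, and let $\shift V$ be the suspension of $V$. In Section~\ref{s:operations} we define linear maps
\[
\gamma\colon \Phi kX\to kX\quad\text{and}\quad \tau\colon\shift\Phi kX\to kX\,.
\]
Roughly, for an even variable $x$, the element $\gamma(x)$ kills $x^{p-1}\del x$ and $\tau(x)$ kills $x^p$. These operations are modeled on the divided power and the transpotence of Cartan~\cite{Cartan}. Their kernels determine the relationship between $X$ and $Y$.

\begin{introthm}\label{t:1}
Let $\vp\colon R\to S$ be any surjective map of local rings of residual characteristic $p>0$, and set $K=\ker\gamma$ and $K'=\ker\tau$. There is an exact sequence of graded $k$-spaces
\[
0\to K\oplus K'\to \Phi kX\oplus\shift\Phi kX\xra{(\gamma,\tau)}kX\xra{\ f_*\ }kY\to Q\to0\,,
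\]
where $f_*$ is induced by $f$ and
\[
Q\cong \shift K\oplus\shift K'\oplus\bigoplus_{i\geqslant1}\bigl(\shift\Phi^iK\oplus\shift^2\Phi^iK\bigr)\,.
\]
\end{introthm}

The theorem of DeBellevue and Pollitz corresponds to the case $K=0=K'$. The next result shows that its hypothesis is also necessary.

\begin{introthm}\label{t:2}
For $\vp$ as in Theorem~\ref{t:1}, the following are equivalent:
\begin{enumerate}
\item $\vp$ is weakly-closed;
\item $\gamma$ is injective;
\item $f\colon R[X]\to R\langle Y\rangle$ is surjective;
\item $f_*\colon kX\to kY$ is surjective;
\item $kX\cong kY\oplus\bigoplus_{i\geqslant1}(\Phi^ikY\oplus\shift\Phi^ikY)$ as graded $k$-spaces.
\end{enumerate}
\end{introthm}

Example~\ref{e:notclosed} exhibits, for each $p$, a weakly-closed map that is not closed. The existence of such maps was left open in \cite[Remark~5.7]{DP}.

Our main application concerns the deviations $\ve_{n+1}(\vp)=|X_n|$. Halperin~\cite{Halperin} and Avramov \cite[Section~3]{Av99} proved that the vanishing of a deviation forces $\vp$ to be complete intersection when $\vp$ has finite projective dimension or, more generally, finite weak category. Brown and Lyle~\cite{BL} recently extended Halperin's theorem to dg algebras with bounded homology. In \cite[Corollary~5.3]{DP} such finiteness conditions are replaced by the assumption that $\vp$ is weakly-closed. The following criteria need neither kind of hypothesis.

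\begin{introthm}\label{t:3}
For $\vp$ as in Theorem~\ref{t:1}, the following are equivalent:
\begin{enumerate}
\item $\vp$ is complete intersection;
\item $\ve_i(\vp)=0$ for $i\gg0$;
\item for some $m\geqslant1$ and $e\in\{1,2\}$, one has $\ve_{2pj+e}(\vp)=0$ for all $m\leqslant j<pm$.
\end{enumerate}
When $p=2$ they are also equivalent to:
\begin{enumerate}
\item[(4)] $\ve_{2^t+1}(\vp)=0$ or $\ve_{2^t+2}(\vp)=0$ for some $t\geqslant2$.
\end{enumerate}
\end{introthm}

For odd $p$ we do not know whether a single vanishing deviation, as in (4), is always enough; see Remark~\ref{r:open}. In Corollary~\ref{c:qci} we also remove the weakly-closed hypothesis from the numerical characterization of quasi-complete intersection maps in \cite[Corollary~5.4]{DP}.

Theorem~\ref{t:3} may be compared with the recent solution of Quillen's conjecture in positive residual characteristic: a cotangent complex of finite flat dimension has flat dimension at most two. See Sch\"urg~\cite{Schurg} and the work of Turner and of Liu discussed there. That theorem concerns Andr\'e--Quillen homology, whose ranks differ from the deviations in characteristic $p$, and it is not used here.

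\section{Semifree extensions and their indecomposables}\label{s:background}

Throughout, $\vp\colon (R,\m,k)\to(S,\n,k)$ is a surjective map of noetherian local rings and $k$ has characteristic $p>0$. Dg algebras are nonnegatively graded and strictly graded-commutative. Elements are homogeneous, and an \emph{even element} is one of positive even degree. Our references for this section are \cite{Av10,GL}.

\begin{chunk}
A dg $k$-algebra $B$ is \emph{connected} if $B_0=k$, $\del B_1=0$, and each $B_n$ is finite dimensional. Its complex of indecomposables is $\ind B=B_{>0}/(B_{>0})^2$, and $[b]$ denotes the class of $b$ in $\ind B$. A morphism of connected algebras that is surjective on indecomposables is surjective.
\end{chunk}

\begin{chunk}\label{c:facts}
We write $B[X]$ for a semifree extension of $B$ by exterior and polynomial variables, and $B\langle Y\rangle$ for a semifree $\Gamma$-extension, by exterior and divided power variables. We use three standard facts.
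\begin{enumerate}
\item Morphisms out of a semifree extension of the base ring lift along surjective quasi-isomorphisms \cite[2.1.9]{Av10}. The same holds for semifree $\Gamma$-extensions and morphisms preserving divided powers, since such morphisms can be prescribed on the variables \cite[1.7.8]{GL}.
\item A quasi-isomorphism $g\colon B\to B'$ extends, for each cycle $c\in B$, to a quasi-isomorphism $B\langle y\mid\del y=c\rangle\to B'\langle y\mid \del y=g(c)\rangle$ \cite[7.2.10]{Av10}.
\item If a bounded below dg $B$-module is free as a graded module, then tensoring with it preserves quasi-isomorphisms \cite[Section~1.3]{Av10}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:divided}
In a semifree $\Gamma$-extension of a ring, even elements have divided powers. For even $a,b$ and a scalar $r$ they satisfy
\begin{gather*}
a^l=l!\,a^{(l)},\qquad (ra)^{(l)}=r^la^{(l)},\qquad \del(a^{(l)})=a^{(l-1)}\del a,\\
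(a+b)^{(l)}=\sum_{j=0}^l a^{(j)}b^{(l-j)},\qquad (ab)^{(l)}=l!\,a^{(l)}b^{(l)}.
\end{gather*}
If $a$ and $b$ are odd, then $(ab)^{(l)}=0$ for $l\geqslant2$.

Let $y$ be a divided power variable over a dg $k$-algebra $B$, and set $y_i=y^{(p^i)}$. Then $y_{i+1}=y_i^{(p)}$, and as $(p-1)!=-1$ in $k$ one has
\begin{equation}\label{eq:truncated}
B\langle y\rangle= B[y_0,y_1,\dots]/(y_0^p,y_1^p,\dots)\quad\text{with}\quad \del y_{i+1}=-y_i^{p-1}\del y_i\,;
\end{equation}
see \cite[Expos\'e~7]{Cartan} or \cite[Section~2]{DP}.
\end{chunk}

\begin{chunk}\label{c:Phi}
For a positively graded $k$-space $V$, set $(\shift V)_n=V_{n-1}$. Define $\Phi V$ by $(\Phi V)_{pn}=k\otimes_{\mathrm{Frob},k}V_n$ for even $n$, with all other components zero. The functor $\Phi$ is exact. A linear map $\Phi V\to V'$ is the same as a family of Frobenius-semilinear maps $V_n\to V'_{pn}$ for even $n$, and we use one symbol for both.

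For a connected $\Gamma$-extension $k\langle T\rangle$, the space $\ind k\langle T\rangle$ has a basis consisting of the odd variables and the elements $t^{(p^i)}$ with $t\in T_\ev$ and $i\geqslant0$. By \ref{c:divided}, the assignment $a\mapsto a^{(p)}$ induces a map $\gamma$ in an exact sequence
\begin{equation}\label{eq:ind}
0\to\Phi\ind k\langle T\rangle\xra{\ \gamma\ }\ind k\langle T\rangle\to kT\to0\,.
\end{equation}
The quotient $kT$ is the complex of $\Gamma$-indecomposables.
\end{chunk}

\begin{notation}\label{n:main}
Fix a minimal model $R[X]$ and an acyclic closure $R\langle Y\rangle$ of $\vp$. These are resolutions of $S$ whose fibers
\[
M=k\otimes_RR[X]=k[X]\quad\text{and}\quad A=k\otimes_RR\langle Y\rangle=k\langle Y\rangle
\]
are connected, and for which the complexes $kX=\ind M$ and $kY$ have zero differential. Fix a morphism $f\colon R[X]\to R\langle Y\rangle$ of dg $R$-algebras. It is a homotopy equivalence of complexes, so it induces a quasi-isomorphism $M\to A$, again denoted by $f$. Set
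\[
W=\ind A\quad\text{and}\quad N=\del W\,,
\]
and let $f_*$ be the composite $kX\to W\to kY$. By \eqref{eq:ind} one has $N\subseteq\gamma(\Phi W)$, so $N$ lies in even degrees.

The map $\vp$ is \emph{closed} if $\del A=0$, and \emph{weakly-closed} if $N=0$; cf.\ \cite[Remark~2.7]{DP}.
\end{notation}

We end the section by recalling a uniqueness property.

\begin{lemma}\label{l:unique}
Let $g$ be a quasi-isomorphism of connected dg algebras. Then $g$ is bijective in each of the following cases:
\begin{enumerate}
\item its source and target are semifree extensions of $k$ with zero differential on indecomposables;
\item its source and target are semifree $\Gamma$-extensions of $k$ with zero differential on $\Gamma$-indecomposables, and $g$ preserves divided powers.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume by induction that $g$ restricts to an isomorphism between the extensions of $k$ by the variables of degree less than $n$. Then $g$ induces a quasi-isomorphism between the quotients by these subcomplexes. By hypothesis, the homology of each quotient in degree $n$ is the span of the variables of degree $n$. Hence $g$ is bijective on the extensions by the variables of degree at most $n$.
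\end{proof}

\section{Two operations in prime residual characteristic}\label{s:operations}

This section constructs $\gamma$ and $\tau$ and gives a way to detect their nonvanishing. We keep Notation~\ref{n:main}.

\begin{lemma}\label{l:boundaries}
If $a\in A$ has odd degree at least three, then $(\del a)^{(p)}$ and $a(\del a)^{p-1}$ are boundaries in $A$. In particular, $\gamma(\Phi N)\subseteq N$.
\end{lemma}

\begin{proof}
Lift $a$ to $R\langle Y\rangle$, where all cycles of positive degree are boundaries. There $(\del a)^{(p)}$ is a cycle, so it equals $\del c$ for some $c$. Then $a(\del a)^{p-1}-p!\,c$ is a cycle, and hence a boundary. Now reduce modulo $\m$.
\end{proof}

\begin{lemma}\label{l:operations}
Let $g\colon B\to A$ be a quasi-isomorphism of connected dg algebras. For each even $b\in B$ there are elements $b^\gamma$ and $b^\tau$ of $B$, unique up to boundaries, with
\begin{equation}\label{eq:operations}
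\begin{aligned}
\del(b^\gamma)&=-b^{p-1}\del b\,,&\qquad g(b^\gamma)-g(b)^{(p)}&\in\del A\,,\\
\del(b^\tau)&=b^p\,,& g(b^\tau)&\in\del A\,.
\end{aligned}
\end{equation}
These assignments induce linear maps
\[
\gamma_B\colon\Phi\ind B\to\HH(\ind B)\quad\text{and}\quad\tau_B\colon\shift\Phi\ind B\to\HH(\ind B)
\]
which are natural for morphisms over $A$. Moreover, $\tau_B$ vanishes on the even boundaries of $\ind B$.
\end{lemma}

\begin{proof}
Suppose $c\in B$ is a cycle and $g(c)=\del a$. As $g$ is a quasi-isomorphism, there is an element $b'$, unique up to a boundary, with $\del b'=c$ and $g(b')-a\in\del A$. Applying this to $(c,a)=(-b^{p-1}\del b,\,g(b)^{(p)})$ and to $(c,a)=(b^p,0)$ gives existence and uniqueness, and naturality follows. Since $\del(b^\gamma)$ and $\del(b^\tau)$ are decomposable, $b^\gamma$ and $b^\tau$ have well-defined classes in $\HH(\ind B)$.

For even $b,c$ and $r\in k$, the formulas in \ref{c:divided} show that the following choices satisfy \eqref{eq:operations}:
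\begin{align*}
(rb)^\gamma&=r^pb^\gamma, & (rb)^\tau&=r^pb^\tau,\\
(b+c)^\gamma&=b^\gamma+c^\gamma+\sum_{0<j<p}\frac{b^jc^{p-j}}{j!\,(p-j)!}\,, & (b+c)^\tau&=b^\tau+c^\tau,\\
(bc)^\gamma&=b^pc^\gamma+c^pb^\gamma, & (bc)^\tau&=c^pb^\tau.
\end{align*}
For odd $b,c$ one can take $(bc)^\gamma=0=(bc)^\tau$. Thus the induced maps to $\HH(\ind B)$ are semilinear and vanish on decomposable elements. Finally, if $b=\del a$, then by Lemma~\ref{l:boundaries} one can take $b^\tau=ab^{p-1}$, which is decomposable.
\end{proof}

\begin{definition}
Applying Lemma~\ref{l:operations} to $f\colon M\to A$, we set
\[
\gamma=\gamma_M\colon\Phi kX\to kX\quad\text{and}\quad\tau=\tau_M\colon\shift\Phi kX\to kX\,.
\]
\end{definition}

\begin{chunk}\label{c:intrinsic}
These operations can be computed in $R[X]$, so they do not depend on $f$. Indeed, for an even $a\in R[X]$, acyclicity provides elements $a^\gamma$ and $a^\tau$ with
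\[
\del(a^\gamma)=\frac{a^{p-1}\del a}{(p-1)!}\quad\text{and}\quad\del(a^\tau)=a^p-p!\,a^\gamma\,.
\]
The cycle $f(a^\gamma)-f(a)^{(p)}$ equals $\del c$ for some $c\in R\langle Y\rangle$, and then $f(a^\tau)+p!\,c$ is a cycle, hence a boundary. Thus the images of $a^\gamma$ and $a^\tau$ in $M$ satisfy \eqref{eq:operations}.
\end{chunk}

\begin{lemma}\label{l:detect}
Let $a_1,\dots,a_r\in M$ be even elements of degree $j$, and give $k[z]/(z^p)$, with $|z|=j$, the zero differential. Suppose there are morphisms $\rho_l\colon M\to k[z]/(z^p)$ of dg algebras with $\rho_l(a_m)=\delta_{lm}z$ for $1\leqslant l,m\leqslant r$. Then $[a_1],\dots,[a_r]$ are linearly independent, and so are $\tau[a_1],\dots,\tau[a_r]$.
\end{lemma}

\begin{proof}
Lift $\rho_l$ to a morphism $\tilde\rho_l$ along the surjective quasi-isomorphism
\[
k[z,z'\mid\del z'=z^p]\to k[z]/(z^p)\,.
\]
Then $\tilde\rho_l(a_m)=\delta_{lm}z$. The element $\tilde\rho_l(a_m^\tau)$ is a scalar multiple of $z'$ with boundary $\delta_{lm}z^p$, so it equals $\delta_{lm}z'$. Both claims follow by passing to indecomposables.
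\end{proof}

\begin{lemma}\label{l:two}
If $p=2$, then $\tau$ is injective.
\end{lemma}

\begin{proof}
The differential of $M$ induces a linear map $kX\to (M_{>0})^2/(M_{>0})^3$. It sends $\tau(x)$ to $x^2$ for each $x\in X_\ev$, and these squares are linearly independent.
\end{proof}

\section{The comparison sequence}\label{s:comparison}

In this section we prove Theorem~\ref{t:1}. In \cite[Construction~3.4]{DP}, every divided power variable is replaced by an infinite family of polynomial and exterior variables. We make this replacement only for some of the variables, and then factor out an acyclic subalgebra to reach $M$.

\begin{construction}\label{const:B}
We build compatible surjective quasi-isomorphisms $B^n\to k\langle Y_{\leqslant n}\rangle$, starting with $B^1=k\langle Y_1\rangle$. Given $B^{n-1}$, choose a linear map $y\mapsto c_y$ from $kY_n$ to the cycles of $B^{n-1}$ such that $c_y$ lifts $\del y$.

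If $n$ is odd, adjoin for each $y\in Y_n$ an exterior variable, still called $y$, with boundary $c_y$.

If $n$ is even, make a linear change of the variables $Y_n$ of $A$ so that $Y_n=Y_n^\pol\sqcup Y_n^\dv$, where $Y_n^\pol$ is a basis for the kernel of
\[
kY_n\to\ind B^{n-1}\,,\qquad y\mapsto[c_y]\,.
\]
For each $v\in Y_n^\dv$ adjoin a divided power variable, still called $v$, with boundary $c_v$. For each $y\in Y^\pol_n$ adjoin polynomial variables $x_i=x_i(y)$ and exterior variables $x_i'=x_i'(y)$, for $i\geqslant0$, with
\[
\del x_0=c_y\,,\qquad\del x_{i+1}=-x_i^{p-1}\del x_i\,,\qquad\del x_i'=x_i^p\,,
\]
and map $x_i$ to $y^{(p^i)}$ and $x_i'$ to $0$.

The cycles $x_i^p$ form a regular sequence, so factoring out all $x_i'$ and $x_i^p$ is a quasi-isomorphism, as in \cite[Lemma~3.5]{DP}. By \eqref{eq:truncated} the quotient is $B^{n-1}\langle Y_n\mid\del y=c_y\rangle$. Hence for either parity of $n$, the resulting map $B^n\to k\langle Y_{\leqslant n}\rangle$ is a surjective quasi-isomorphism, by \ref{c:facts}(2). In the colimit we get a surjective quasi-isomorphism of connected dg algebras $g\colon B\to A$. By \ref{c:facts}(1) there is a quasi-isomorphism $h\colon M\to B$ with $gh=f$.
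\end{construction}

\begin{chunk}\label{c:V}
Set $V=\ind B$. The map $V\to W$ induced by $g$ is surjective, and its kernel $V'$ has basis $\{x_i'(y)\}$. So we may identify $V_\ev$ with $W_\ev$, and then $\del V_\od=N$. Set $N'=\del V_\ev$. Since $\del W_\ev=0$, we have $N'\subseteq V'$.

The elements $x_i(y)$ with $i\geqslant0$, and $v^{(p^i)}$ with $i\geqslant1$, have decomposable boundaries. By the choice of $Y^\dv$, the classes $[\del v]$ for $v\in Y^\dv$ therefore form a basis of $N'$. Thus
\begin{equation}\label{eq:Ydiv}
kY^\dv\cong\shift N'\,.
\end{equation}
Let $W^\dv\subseteq W_\ev$ be the span of the elements $v^{(p^i)}$ with $v\in Y^\dv$ and $i\geqslant0$. We write $h(kX)$ for the image of $\ind h\colon kX\to V$.
\end{chunk}

\begin{lemma}\label{l:Z}
There is a graded subspace $Z$ of $W_\ev$ such that
\[
W_\ev=Z\oplus W^\dv\,,\qquad\gamma(\Phi Z)\subseteq Z\,,\qquad N+h(kX_\ev)\subseteq Z\,.
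\]
\end{lemma}

\begin{proof}
Fix $v\in Y^\dv$, of degree $n$, and set $E_v=k\langle u,w\mid\del w=u\rangle$ with $|w|=n$. This algebra has basis $\{w^{(l)},uw^{(l)}\}_{l\geqslant0}$. Its odd elements are cycles, each is the boundary of exactly one even element, and it has no nonzero even cycles.

Choose a linear form $\lambda$ on $V_{n-1}$ with $\lambda[\del v]=1$ and $\lambda[\del v']=0$ for all other $v'\in Y_n^\dv$. We define a morphism $\rho_v\colon B\to E_v$ of dg algebras one variable at a time, in the order of adjunction. An exterior variable $e$ is sent to $\lambda[e]u$ if $|e|=n-1$, and to $0$ otherwise. This respects differentials, because either $\del e=0$ or $\rho_v(\del e)$ is an even cycle. An even variable $x$ is sent to the unique even element with boundary $\rho_v(\del x)$. If $x$ is a divided power variable, we also set $\rho_v(x^{(l)})=\rho_v(x)^{(l)}$.

The elements $\rho_v(x_{i+1}(y))$ and $\rho_v(x_i(y))^{(p)}$ have the same boundary, so they are equal. It follows that $\ind\rho_v\colon W_\ev\to\ind E_v$ commutes with $\gamma$. Let $Z$ be the kernel of the resulting map
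\[
\rho\colon W_\ev\to\bigoplus_{v\in Y^\dv}(\ind E_v)_\ev\,.
\]
Then $\gamma(\Phi Z)\subseteq Z$.

Since $E_v$ vanishes in degrees strictly between $0$ and $n-1$, we have $\rho_v(b)=\lambda[b]u$ for all $b\in B_{n-1}$. Hence $\rho_v(v)=w$, and $\rho_v(v')=0$ for every other $v'\in Y^\dv$ with $|v'|\leqslant|v|$. In degree $j$, both $W^\dv$ and the target of $\rho$ have bases indexed by those $v$ for which $j/|v|$ is a power of $p$. When these are ordered by degree, the matrix of $\rho|_{W^\dv}$ is unitriangular. This gives $W_\ev=Z\oplus W^\dv$.

Each $\rho_v$ kills even boundaries, so $N\subseteq Z$. Finally, we show by induction on degree that $\rho_vh(a)=0$ for every even $a\in M$. As $\del a$ is odd and decomposable, it is a sum of products that each have an even factor of degree less than $|a|$. Thus $\rho_vh(a)$ is an even cycle, and so it is zero.
\end{proof}

Choose a subset $Y^\del\subseteq Y_\od$ that the differential of $W$ maps bijectively onto a basis of $N$.

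\begin{lemma}\label{l:split}
The map $\ind h$ is injective, and
\[
Z=h(kX_\ev)\oplus N\quad\text{and}\quad V_\od=h(kX_\od)\oplus N'\oplus kY^\del\,.
\]
\end{lemma}

\begin{proof}
The connected dg algebra
\[
C=\bigotimes_{v\in Y^\dv}k\langle u_v,v\mid\del v=u_v\rangle\ \otimes\ \bigotimes_{y\in Y^\del}k[s_y,y\mid\del y=s_y]
\]
has $\HH(C)=k$. Define $C\to B$ by sending $v^{(l)}$ and $y$ to the elements of the same name, $u_v$ to $\del v$, and $s_y$ to $\del y$. We have $N\cap W^\dv=0$ by Lemma~\ref{l:Z}, and $N'\cap kY^\del=0$ as $N'\subseteq V'$. So $\ind C\to V$ is injective, with image
\[
I=W^\dv\oplus N\oplus N'\oplus kY^\del\,.
\]

Choose a set $X''\subseteq B$ lifting a basis of $V/I$. The map of graded algebras $C\otimes_kk[X'']\to B$ is bijective on indecomposables, so it is surjective. Its source and target are each the tensor product of $k\langle Y^\dv\rangle$ with a free graded-commutative algebra on a space isomorphic to $V/W^\dv$. They therefore have the same Hilbert series, and the map is bijective.

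By \ref{c:facts}(3), the map $B\to\overline B=k\otimes_CB$ is a quasi-isomorphism. The graded algebra underlying $\overline B$ is $k[X'']$, and $\ind\overline B=V/I$ has zero differential because $\del V=N\oplus N'\subseteq I$. By Lemma~\ref{l:unique} the composite $M\to B\to\overline B$ is an isomorphism. Hence $\ind h$ is injective and $V=h(kX)\oplus I$. The odd part of this equality is the second asserted decomposition. Its even part, together with Lemma~\ref{l:Z}, gives the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
The images of $\gamma$ and $\tau$ have opposite parity, so the kernel of $(\gamma,\tau)$ is $K\oplus K'$. We compute the kernel and cokernel of $f_*$ in each parity.

\emph{Even degrees.} By Lemma~\ref{l:split}, $h$ induces an isomorphism $kX_\ev\cong Z/N$. Both $Z$ and $N$ are stable under $\gamma$, by Lemmas~\ref{l:Z} and~\ref{l:boundaries}, and the isomorphism commutes with $\gamma$ by \eqref{eq:operations}. Since $W^\dv$ is also stable under $\gamma$, the sequence \eqref{eq:ind} gives
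\[
kY_\ev=Z/\gamma(\Phi Z)\oplus kY^\dv\quad\text{and}\quad N\subseteq Z\cap\gamma(\Phi W)=\gamma(\Phi Z)\,.
\]
Under these identifications $f_*$ is the natural surjection of $Z/N$ onto the summand $Z/\gamma(\Phi Z)$. So its kernel is $\im\gamma$, and by \eqref{eq:Ydiv} its cokernel is $\shift N'$. Moreover, $\gamma$ is injective on $\Phi Z$ and its image contains $N$, so
\[
K\cong\gamma^{-1}(N)/\Phi N\cong N/\gamma(\Phi N)\,.
\]
Thus $N\cong K\oplus\Phi N$. Iterating this gives
\begin{equation}\label{eq:N}
N\cong\bigoplus_{i\geqslant0}\Phi^iK\,.
\end{equation}

\emph{Odd degrees.} The differential of $V$ is injective on $kY^\del$ and vanishes on $h(kX_\od)\oplus N'$. So by Lemma~\ref{l:split}, $h$ induces an isomorphism $kX_\od\cong\HH_\od(V)$. As $V_\ev=W_\ev$, an element of $V_\od$ is a cycle exactly when its image in $W_\od=kY_\od$ is one. Hence in odd degrees the kernel of $f_*$ is identified with $V'/N'$, and its cokernel with $\shift N$.

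We have $\tau_B[x_i(y)]=[x_i'(y)]$ for $y\in Y^\pol$. For $v\in Y^\dv$ we have $\tau_B[v^{(p^i)}]=0$, since $(v^{(p^i)})^p=0$ in $B$. Therefore $\im\tau_B=V'/N'$. On the other hand,
\[
V_\ev=h(kX_\ev)\oplus N\oplus W^\dv\,,
\]
and $\tau_B$ vanishes on the last two summands; for $N$ this is part of Lemma~\ref{l:operations}. By naturality, $\im\tau$ is identified with $\im\tau_B=V'/N'$. This proves exactness at $kX$.

Finally, $V'\cong\shift\Phi(W_\ev/W^\dv)\cong\shift\Phi kX\oplus\shift\Phi N$, while $V'/N'\cong(\shift\Phi kX)/K'$. Comparing dimensions in each degree yields
\begin{equation}\label{eq:Nprime}
N'\cong K'\oplus\shift\Phi N\,.
\end{equation}
The cokernel of $f_*$ is $\shift N\oplus\shift N'$, which has the stated form by \eqref{eq:N} and \eqref{eq:Nprime}.
\end{proof}

\begin{corollary}\label{c:bound}
One has $|X_n|=|Y_n|$ unless $n\geqslant2p$ and $n$ is congruent to $0$, $1$ or $2$ modulo $2p$. For every $n$,
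\[
|X_n|\leqslant\dim_k\Bigl(kY\oplus\bigoplus_{i\geqslant1}(\Phi^ikY\oplus\shift\Phi^ikY)\Bigr)_n\,,
\]
and equality holds for all $n$ if and only if $K=0=K'$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{t:1}, since the values of $\Phi$ lie in positive degrees divisible by $2p$. By \eqref{eq:ind}, the graded space in the inequality is isomorphic to $W\oplus\shift\Phi W$, and hence to
\[
V\oplus\shift\Phi W^\dv\cong kX\oplus I\oplus\shift\Phi W^\dv\,,
\]
with $I$ as in the proof of Lemma~\ref{l:split}. The last two summands vanish exactly when $N=0=N'$. Now use \eqref{eq:N} and \eqref{eq:Nprime}.
\end{proof}

\begin{example}\label{e:koszul}
Let $\vp$ be the localization, at the irrelevant ideal, of the presentation of a standard graded Koszul $k$-algebra as a polynomial ring modulo quadrics. The minimal model is the localization of a bigraded one, in which $X_n$ has internal degree $n+1$ by the graded form of \cite[Theorem~7.2.6]{Av10}. By \ref{c:intrinsic}, for even $x\in X_n$ the elements $\gamma(x)\in kX_{pn}$ and $\tau(x)\in kX_{pn+1}$ have internal degree $pn+p$. Hence $\gamma=0$, and if $p$ is odd then $\tau=0$ as well. For odd $p$, Theorem~\ref{t:1} thus gives an exact sequence
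\[
0\to kX\to kY\to\bigoplus_{i\geqslant1}\bigl(\shift\Phi^ikX\oplus\shift^2\Phi^ikX\bigr)\to0\,.
\]
\end{example}

\section{Weakly-closed maps}\label{s:weak}

By \eqref{eq:N}, the map $\vp$ is weakly-closed exactly when $K=0$. The main step toward Theorem~\ref{t:2} is to show that this forces $K'=0$. We use two classical results.

\begin{chunk}\label{c:gulliksen}
Let $D$ be a dg algebra with $D_0=R$ and $\del D_1\subseteq\m$, and with each $D_n$ finitely generated over $R$. If $D\langle T\rangle$ is an acyclic closure of $k$ over $D$, then $k\otimes_DD\langle T\rangle=k\langle T\rangle$ has zero differential. This is Gulliksen's minimality theorem \cite[Theorem~6.3.4]{Av10}.
\end{chunk}

\begin{chunk}\label{c:serre}
Let $P$ be the Koszul complex over $S$ on generators of $\n$. For $q\gg0$ the dg ideal $J=\bigoplus_j\n^{q-j}P_j$ has zero homology \cite[IV.A.3]{Serre}. If $P'$ is a semifree $\Gamma$-extension of $P$, then by \ref{c:facts}(3) the subcomplex $J\otimes_PP'$ of $P'$ also has zero homology. It contains $\n^qP'$, so every cycle in $\n^qP'$ is a boundary in $P'$.
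\end{chunk}

The use of high powers of $\n$ to produce boundaries in the next proof is in the spirit of Gulliksen~\cite{Gu71}.

\begin{lemma}\label{l:alpha}
Suppose $\vp$ is weakly-closed and $i\geqslant 2$ is even. There is a connected algebra $k\langle T\rangle$ with zero differential, and a morphism $\alpha_i\colon A\to k\langle T\rangle$ of dg algebras preserving divided powers, such that $\alpha_i(Y_{<i})=0$ and the induced map $kY_i\to\ind k\langle T\rangle$ is injective.
\end{lemma}

\begin{proof}
Set $D=R\langle Y_{<i}\rangle$, so $\HH_0(D)=S$, and let $G=D\langle T\rangle$ be an acyclic closure of $k$ over $D$. As $\HH_{>0}(G)=0$, the inclusion $D\to G$ extends to a morphism $\iota\colon R\langle Y\rangle\to G$ preserving divided powers. Let $\alpha_i$ be the induced map
\[
A\to k\otimes_DR\langle Y\rangle=k\langle Y_{\geqslant i}\rangle\to k\otimes_DG=k\langle T\rangle\,.
\]
Its target has zero differential by \ref{c:gulliksen}.

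Suppose $y\in RY_i$ has nonzero image $\bar y$ in $kY_i$, and $\alpha_i(\bar y)$ is decomposable. By \ref{c:facts}(3) there are quasi-isomorphisms
\[
k\langle Y_{\geqslant i}\rangle\longleftarrow R\langle Y\rangle\otimes_DG\longrightarrow S\otimes_DG=S\langle T\rangle\,,
\]
and they preserve divided powers. Since $\del y\in D$, the element $c=y\otimes1-1\otimes\iota(y)$ is a cycle. Its image on the left is $\bar y$. Its image $b$ on the right is decomposable modulo $\n$. So $b$ is a finite sum of terms $sb_0$ with $s\in\n$, and terms $b_1b_2$ with both factors of positive degree.

Because $p\in\n$, the formulas in \ref{c:divided} show that for each $q$ one has $b^{(l)}\in\n^qS\langle T\rangle$ for $l\gg0$. The algebra $S\langle T_1\rangle$ is the Koszul complex on generators of $\n$. So by \ref{c:serre}, the cycle $b^{(l)}$ is a boundary for $l\gg0$. The same then holds for $c^{(l)}$, and hence for $\bar y^{(l)}$.

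However, $\bar y^{(p^t)}$ is nonzero in $\ind k\langle Y_{\geqslant i}\rangle$ for all $t$, by \eqref{eq:ind}. This complex is a quotient of $W$, so it has zero differential. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:tau}
If $\vp$ is weakly-closed, then $\tau$ is injective.
\end{lemma}

\begin{proof}
Fix an even $j$ and an element $a\in M_j$ with $[a]\neq0$. By Lemma~\ref{l:split}, the class $w=[f(a)]\in W_j$ is nonzero. The space $W_j$ is the direct sum of the spaces $\gamma^t(\Phi^tkY_i)$ with $i$ even and $p^ti=j$. Let $i$ be the largest index for which $w$ has a nonzero component.

The map $\ind\alpha_i$ from Lemma~\ref{l:alpha} kills the summands with smaller index. It is injective on the summand with index $i$, because it commutes with $\gamma$, and $\gamma$ is injective by \eqref{eq:ind}. Hence $\alpha_if(a)$ is nonzero in $\ind k\langle T\rangle$. By \eqref{eq:truncated}, $k\langle T\rangle$ is a tensor product of an exterior algebra and algebras of the form $k[z]/(z^p)$. Projecting onto a suitable factor with $|z|=j$ gives a morphism $M\to k[z]/(z^p)$ that is nonzero on $a$.

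So the linear forms on $kX_j$ induced by such morphisms span the dual space. Choose a basis among them, and apply Lemma~\ref{l:detect} to the dual basis of $kX_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Conditions (1) and (2) are equivalent by \eqref{eq:N}. By Lemma~\ref{l:tau} they are equivalent to $K=0=K'$. This in turn is equivalent to (4) by Theorem~\ref{t:1}, and to (5) by Corollary~\ref{c:bound}. Clearly (3) implies (4). Conversely, if $K=0=K'$, then $N=0=N'$, so $Y^\dv$ and $Y^\del$ are empty. By Lemmas~\ref{l:Z} and~\ref{l:split} the map $\ind h$ is bijective, and so $gh\colon M\to A$ is surjective. Nakayama's lemma now gives (3).
\end{proof}

\begin{remark}
That (1) implies (3), (4) and (5) is \cite[Corollary~3.3]{DP}. The proof of \cite[Theorem~3.6]{DP} uses decomposable lifts of the cycles $\del y$. In our notation, their existence amounts to $Y^\dv=\emptyset$. This needs an argument, because $\ker g$ contains the indecomposable elements $x_i'(y)$, and Lemma~\ref{l:tau} supplies one.
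\end{remark}

\begin{example}\label{e:notclosed}
The surjection
\[
\vp\colon R=k[a,b]/(a,b)^3\longrightarrow S=k[a,b]/(a^2,b^2)
\]
is weakly-closed but not closed.

Write $Y_1=\{y_1,y_2\}$ with $\del y_1=a^2$ and $\del y_2=b^2$. The elements $by_1$ and $ay_2$ are cycles in $R\langle Y\rangle$, say $by_1=\del c_1$ and $ay_2=\del c_2$. Then $y_1y_2+bc_1-ac_2$ is a cycle, hence a boundary, and it is not in $\m R\langle Y\rangle$. So $\vp$ is not closed.

Let $R\langle T\rangle$ be an acyclic closure of $k$ over $R$, where $T_1=\{t_a,t_b\}$ kills $a$ and $b$. The map $k\langle e_1,e_2\rangle\to S\langle T_1\rangle$ from the exterior algebra with zero differential, given by $e_1\mapsto at_a$ and $e_2\mapsto bt_b$, is a quasi-isomorphism. We extend it degree by degree to a quasi-isomorphism preserving divided powers
\[
q\colon E=k\langle e_1,e_2,T_{\geqslant2}\rangle\to S\langle T\rangle\,.
\]
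Namely, for $t\in T_n$ choose a cycle $c$ in the part of $E$ already built, and an element $c'\in S\langle T_{<n}\rangle$, with $q(c)=\del(t+c')$. Give $t$ the boundary $c$ in $E$, set $q(t)=t+c'$, and apply \ref{c:facts}(2). The map $\HH_1(R\langle T_1\rangle)\to\HH_1(S\langle T_1\rangle)$ is zero, as its source has internal degree $3$ and its target has internal degree $2$. So we may take $c=0$ when $n=2$.

The composite $E\to S\langle T\rangle\to k\langle T\rangle$ kills $e_1$ and $e_2$, and sends each $t\in T_n$ to $t$ plus an element of $k\langle T_{<n}\rangle$. By triangularity, its kernel on indecomposables is $ke_1\oplus ke_2$. As $k\langle T\rangle$ has zero differential, all boundaries of $\ind E$ lie in degree one, and these vanish since $\del T_2=0$ in $E$. Thus $\ind E$ has zero differential.

Finally, lift $q$ along the surjective quasi-isomorphism $R\langle Y\rangle\otimes_RR\langle T\rangle\to S\langle T\rangle$, and compose with the quasi-isomorphism $R\langle Y\rangle\otimes_RR\langle T\rangle\to A$. By Lemma~\ref{l:unique}(2) the result is an isomorphism $E\cong A$. Hence $\vp$ is weakly-closed.
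\end{example}

\section{Applications to deviations and a closing remark}\label{s:deviations}

In this section $\vp$ is again an arbitrary surjective local map of residual characteristic $p>0$.

\begin{chunk}\label{c:deviations}
The deviations of $\vp$ are the numbers $\ve_{n+1}(\vp)=|X_n|$ for $n\geqslant1$. The algebra $R[X_1]$ is the Koszul complex on minimal generators of $\ker\vp$. So $\vp$ is complete intersection if and only if $X_2=\emptyset$, if and only if $X_{\geqslant2}=\emptyset$. The map $\vp$ is \emph{quasi-complete intersection} if $Y_{\geqslant3}=\emptyset$; see~\cite{AHS}.
\end{chunk}

The next theorem shows that a gap in $X$ makes $\gamma$ and $\tau$ act freely on the even variables in the upper half of the range below the gap. The idea of producing a derivation from a gap is due to Halperin~\cite{Halperin}; see also \cite[Section~3]{Av99}. Truncations of the cotangent complex are used for a related purpose by Briggs and Iyengar~\cite{BI}.

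\begin{theorem}\label{t:gap}
Suppose $X_n=\emptyset$, and let $i$ be an even integer with $0<i<n\leqslant2i+1$. For each $t\geqslant0$, the families $(\gamma^t(x))_{x\in X_i}$ and $(\tau\gamma^t(x))_{x\in X_i}$ are linearly independent. In particular, for all $t\geqslant1$,
\[
\ve_{ip^t+1}(\vp)\geqslant\ve_{i+1}(\vp)\quad\text{and}\quad\ve_{ip^t+2}(\vp)\geqslant\ve_{i+1}(\vp)\,.
\]
\end{theorem}

\begin{proof}
If $p=2$ and $n=2i+1$, then $X_i=\emptyset$ by Lemma~\ref{l:two}, and there is nothing to prove. So we may assume $pi\geqslant n$.

Set $U=R[X]$. Let $\Omega$ be its dg module of differentials over $R$, which is free on symbols $dx$ with $|dx|=|x|$. The universal derivation $d\colon U\to\Omega$ is a chain map of degree zero. Let $\Omega'\subseteq\Omega$ be the dg submodule generated by $dX_{<n}$. By \ref{c:facts}(3), the map $\Omega'\to S\otimes_U\Omega'$ is a surjective quasi-isomorphism. Its target lies in degrees less than $n$, so
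\begin{equation}\label{eq:vanish}
\HH_j(\Omega')=0\quad\text{for } j\geqslant n\,.
\end{equation}
As $S\otimes_U\Omega$ is zero in degree $n$, its projection onto $S\otimes_U\Omega'$ is a chain map. Since $\Omega$ is obtained from $\Omega'$ by adjoining free generators, the composite $\Omega\to S\otimes_U\Omega'$ lifts to a morphism of dg $U$-modules $r\colon\Omega\to\Omega'$ that is the identity on $\Omega'$.

\emph{Step 1: a derivation.} Set $C=U/(\m,X_{<i})U=k[X_{\geqslant i}]$, and fix a function $\lambda\colon X_i\to k$. Let $\psi\colon\Omega'\to C$ be the $U$-linear map of degree $-i$ with $\psi(dx)=\lambda(x)$ for $x\in X_i$, and $\psi(dx)=0$ for all other $x\in X_{<n}$.

We claim $\psi$ is a chain map, that is, $\psi(d\del x)=0$ for $x\in X_{<n}$. This element has degree $|x|-1-i\leqslant i-1$, and $C_j=0$ for $0<j<i$. So only the case $|x|=i+1$ needs attention. In that case $\del x\in\m X_i+R[X_{<i}]$, and the claim follows.

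Thus $\theta=\psi rd\colon U\to C$ is an $R$-linear chain derivation of degree $-i$. It kills $X_{<i}$, so it induces a chain derivation $\theta\colon C\to C$ with $\theta(x)=\lambda(x)$ for $x\in X_i$.

\emph{Step 2: compatibility with $\gamma$.} Let $a\in U$ be even with $|a|\geqslant i$, and let $a^\gamma\in U$ be as in \ref{c:intrinsic}. The Leibniz rule gives $d(a^{p-1}\del a)=\del(a^{p-1}da)$, so
\[
d(a^\gamma)-\frac{a^{p-1}da}{(p-1)!}
\]
is a cycle in $\Omega$, of degree $p|a|\geqslant n$. By \eqref{eq:vanish} its image under $r$ is a boundary. Applying $\psi$ gives
\begin{equation}\label{eq:theta}
\theta(a^\gamma)+a^{p-1}\theta(a)\in\del C\,.
\end{equation}

\emph{Step 3: iteration.} For $x\in X_i$ define elements of $U$ by $x_0=x$ and $x_{t+1}=(x_t)^\gamma$, and use the same names for their images in $M$ and $C$. Thus $[x_t]=\gamma^t(x)$. In $C$ the element $x_0$ is a cycle, as $C_{i-1}=0$. So by \eqref{eq:operations}, every $x_t$ is a cycle in $C$ and every $x_t^p$ is a boundary. By \eqref{eq:truncated} there is then a map of graded algebras $\sigma\colon k\langle y\rangle\to\HH(C)$, where $|y|=i$, sending $y_t=y^{(p^t)}$ to the homology class of $x_t$.

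Let $\Delta$ be the derivation of $k\langle y\rangle$ with $\Delta(y^{(l)})=y^{(l-1)}$. It satisfies $\Delta(y_{t+1})=-y_t^{p-1}\Delta(y_t)$, as in \eqref{eq:truncated}. By \eqref{eq:theta} and induction on $t$, the derivations $\HH(\theta)\sigma$ and $\lambda(x)\sigma\Delta$ agree on each $y_t$, so they are equal. Since $\Delta^{p^t}(y_t)=1$ and $\HH_0(C)=C_0=k$, we obtain
\[
\theta^{p^t}(x_t)=\lambda(x)^{p^t}\quad\text{for all }x\in X_i\text{ and }t\geqslant0\,.
\]

\emph{Step 4: independence.} As $C$ has characteristic $p$ and $\theta$ has even degree, $\eta=\theta^{p^t}$ is again a chain derivation. Let $\epsilon\colon C\to k$ be the augmentation. By the Leibniz rule,
\[
c\longmapsto\sum_{l=0}^{p-1}\epsilon(\eta^l(c))\,\frac{z^l}{l!}
\]
is a morphism of dg algebras $C\to k[z]/(z^p)$, where $|z|=ip^t$. It sends $x_t$ to $\lambda(x)^{p^t}z$. Compose it with $M\to C$, let $\lambda$ run through the characteristic functions of the elements of $X_i$, and apply Lemma~\ref{l:detect}.
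\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
By \ref{c:deviations}, (1) implies (2), and clearly (2) implies (3) and (4).

Suppose (3) holds and $\vp$ is not complete intersection. Let $n$ be the least positive integer with $X_n=\emptyset$. Then $3\leqslant n\leqslant2pm+1$. Let $i$ be the least even integer with $2i+1\geqslant n$. Then $2\leqslant i\leqslant(n+2)/2$, which gives $i<n$ and $i<2pm$. In particular $X_i\neq\emptyset$. Let $t$ be least with $ip^t\geqslant2pm$. Then $t\geqslant1$, and $ip^t=2pj$ for an integer $j$ with $m\leqslant j<pm$. Theorem~\ref{t:gap} gives $\ve_{2pj+e}(\vp)\neq0$, a contradiction.

Now let $p=2$, and suppose $X_i\neq\emptyset$ for an even $i$. Then $X_{2i+1}\neq\emptyset$ by Lemma~\ref{l:two}. Also $X_{2i}\neq\emptyset$, since otherwise Theorem~\ref{t:gap} with $n=2i$ would give $|X_{2i}|\geqslant|X_i|$. If $\vp$ is not complete intersection, then $X_2\neq\emptyset$. By induction $X_{2^t}$ and $X_{2^t+1}$ are then nonempty for all $t\geqslant2$. Hence (4) implies (1).
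\end{proof}

For weakly-closed maps, the next result is \cite[Corollary~5.4]{DP}.

\begin{corollary}\label{c:qci}
A surjective local map $\vp$ of residual characteristic $p>0$ is quasi-complete intersection if and only if, for all $i\geqslant4$,
\[
\ve_i(\vp)=\begin{cases}\ve_3(\vp)&\text{if $i\in\{2p^t+1,\,2p^t+2\}$ for some $t\geqslant1$,}\\0&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
If $Y_{\geqslant3}=\emptyset$, then $W_\od=kY_1$, so $N=0$. The formula then follows from Theorem~\ref{t:2}(5).

Conversely, the formula gives $X_3=\emptyset$, so Theorem~\ref{t:gap} applies with $n=3$ and $i=2$. Counting dimensions, $\gamma^t(X_2)$ is a basis of $kX_{2p^t}$ and $\tau\gamma^t(X_2)$ is a basis of $kX_{2p^{t+1}+1}$, for each $t\geqslant0$. There are no other variables of degree at least two. Thus $(\gamma,\tau)$ is injective with image $kX_{\geqslant3}$, and Theorem~\ref{t:1} gives $kY\cong kX_{\leqslant2}$.
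\end{proof}

\begin{remark}\label{r:open}
For weakly-closed maps, and any $p$, the vanishing of a single deviation $\ve_{2p^t+1}(\vp)$ or $\ve_{2p^t+2}(\vp)$ with $t\geqslant1$ implies that $\vp$ is complete intersection \cite[Corollary~5.3]{DP}. Theorem~\ref{t:3} extends this to all maps when $p=2$. For odd $p$, Theorem~\ref{t:gap} with $i=2$ extends it to all maps for which one of $\ve_4(\vp)$, $\ve_5(\vp)$, $\ve_6(\vp)$ is zero. We do not know whether it holds for every map when $p$ is odd.
\end{remark}

\end{document}
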